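\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Sph}{\mathbb S}
\newcommand{\gm}{\mathbf g}
\newcommand{\gb}{\bar{\mathbf g}}
\newcommand{\Id}{\mathrm{Id}}

\title[Nonrigidity of isoparametric tubes]{A short proof of scalar curvature nonrigidity for isoparametric tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Tan and Zhang that prescribes small radial changes of scalar curvature in any regular annulus of a spherical isoparametric tube with at least two distinct principal curvatures.
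We deform the metric without changing the volume form of any leaf.
The problem then becomes one first-order ordinary differential equation with one terminal condition, which an arbitrary nonnegative bump function suffices to meet.
The same computation gives counterexamples to Ge's rigidity conjecture in closed form and extends the theorem to Einstein manifolds with nonzero Einstein constant.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the failure of Ge's rigidity conjecture \cite[Problem~4, Conjecture~1]{Ge} for tubes around the focal submanifolds of an isoparametric family in \(\Sph^{n+1}\), \(n\ge2\).

The question goes back to the positive mass theorem, which prevents one from raising the scalar curvature of a Euclidean ball while keeping its boundary geometry \cite{Miao,ShiTam}.
Min-Oo conjectured the same for the hemisphere, and Brendle, Marques and Neves \cite{BMN} found counterexamples.
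For spherical caps, rigidity among metrics near the round one was established by Brendle and Marques \cite{BM} under a restriction on the radius.
Cox, Miao and Tam \cite{CMT} weakened the restriction, and Gong and Wei \cite{GongWei} reached all radii below \(\frac\pi2\), for \(C^{2,\gamma}\)-small perturbations.

Caps are the simplest isoparametric tubes.
Let \(F\) be a Cartan--M\"unzner polynomial of degree \(g\in\{1,2,3,4,6\}\), whose restriction \(f\) to \(\Sph^{n+1}\) has range \([-1,1]\).
Put \(M_t=f^{-1}(t)\) and \(M_\pm=M_{\pm1}\), and let \(r\) be the distance from \(M_+\) in the round metric \(\gb\).
We need the following facts from M\"unzner's theory \cite{Munzner}; see also \cite[Chapter~3]{CecilRyan}.
One has \(f=\cos(gr)\), and the normal geodesics identify the complement of \(M_+\cup M_-\) with \(J\times M\), where \(J=(0,\frac\pi g)\) and
\begin{equation}\label{eq:round}
 \gb=dr^2+\mathbf h_r .
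\end{equation}
Each leaf \(\{r\}\times M\) has exactly \(g\) distinct principal curvatures, all constant along it.
Exactly one of these leaves, denoted \(M_{c_0}\), is minimal.
For \(-1<c<1\), the tube with boundary \(M_c\) is
\[
 \Sph^{n+1}_{F+c}=\{f\ge c\}=\{r\le\theta\},\qquad \theta=\tfrac1g\arccos c .
\]
We write \(R_{\gm}\) for the scalar curvature of a metric \(\gm\), and \(H_{\gm}\) for the boundary mean curvature, with the sign that makes it positive on Euclidean balls.

\begin{conjecture}[Ge \cite{Ge}]\label{conj}
Let \(c_0<c<1\).
Suppose that a metric \(\gm\) on \(\Sph^{n+1}_{F+c}\) has \(R_{\gm}\ge n(n+1)\), induces the same metric on \(M_c\) as \(\gb\), and has \(H_{\gm}\ge H_{\gb}\) there.
If \(\gm\) is close enough to \(\gb\) in \(C^2\), then it is isometric to \(\gb\) by a diffeomorphism that fixes each point of \(M_c\).
\end{conjecture}

Tan and Zhang disproved the conjecture for every \(g\ge2\).
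Our purpose is to give a simpler proof of their main theorem \cite[Theorem~1.1]{TanZhang}, which reads as follows.

\begin{theorem}[Tan--Zhang]\label{thm:main}
Let \(g\in\{2,3,4,6\}\) and \(-1<c<1\).
Fix radii \(0<\alpha<\beta<\theta\) and a function \(\chi\in C_c^\infty((\alpha,\beta))\), taken to be zero elsewhere.
Then for some \(\varepsilon_0>0\) the tube \(\Sph^{n+1}_{F+c}\) carries metrics \(\gm_\varepsilon\), depending smoothly on \(\varepsilon\in(-\varepsilon_0,\varepsilon_0)\), such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
 \item \(\gm_0=\gb\), and \(\lim_{\varepsilon\to0}\|\gm_\varepsilon-\gb\|_{C^k}=0\) for each \(k\ge0\);
 \item \(\gm_\varepsilon-\gb\) vanishes off \(\{\alpha<r<\beta\}\), hence on neighborhoods of \(M_+\) and \(M_c\) that do not depend on \(\varepsilon\);
 \item \(R_{\gm_\varepsilon}=n(n+1)+\varepsilon\chi(r)\);
 \item when \(\chi\ge0\), \(\chi\not\equiv0\) and \(\varepsilon>0\), no diffeomorphism of the tube pulls \(\gm_\varepsilon\) back to \(\gb\).
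\end{enumerate}
In particular, Conjecture~\ref{conj} is false for each of these degrees and each \(c\in(c_0,1)\).
\end{theorem}

The annulus may contain the minimal leaf, and \(\chi\) may change sign.
Corvino's deformation theorem \cite{Corvino} does not apply directly, because the round metric is static on every domain.
The paper \cite{TanZhang} also treats caps (\(g=1\)), building on \cite{GongWei}, and nonradial increments.
Those are separate results, and we do not reprove them.

The proof in \cite{TanZhang} uses metrics \(u^{4/(n-1)}(N^2dr^2+\mathbf h_r)\) and solves a nonlinear second-order equation for \(u\).
This leaves two terminal conditions, to be met by two parameters in the lapse \(N\).
The corresponding variations of \(N\) are built from a fundamental system of the linearized equation.
A linear independence argument and Green's identity then reduce the invertibility of the \(2\times2\) Jacobian to the positivity of a Gram matrix.

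We keep the idea of shooting with a parameter in the lapse, but solve for a different unknown.
On the leaf at radius \(r\) we place the metric \(\mathbf h_{s(r)}\) of a nearby leaf, rescaled to have the original volume form.
The scalar curvature then contains no second derivative of \(s\), and \(s'\) appears only through a square whose coefficient is nonzero because the leaves are not umbilic.
So the equation is of first order and there is a single terminal condition.
The linearization, \eqref{eq:linear} below, is a constant multiple of the variation of the lapse plus a divergence.
One integration therefore shows that any nonnegative bump in the lapse moves the endpoint.

We borrow the device of fixing volume forms along a path of metrics from the collar construction of Mantoulidis and Schoen \cite[Section~1]{MS}.
The use of the lapse to control scalar curvature on a foliation is familiar from Bartnik \cite{Bartnik} and Shi and Tam \cite{ShiTam}.

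Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:further} draws two further consequences from the same computation.

\section{Radial deformations with fixed leaf volume}\label{sec:proof}

We first compute the scalar curvature of the deformed metrics and then prove Theorem~\ref{thm:main}.
A prime denotes a derivative, and a function written without an argument is evaluated at \(r\).

Consider a metric \(\gm=a(r)^{-1}dr^2+\mathbf k_r\), where \(a>0\).
Its leaves are equidistant, with unit normal \(\nu=\sqrt a\,\partial_r\) and shape operator \(A=\frac12\sqrt a\,\mathbf k_r^{-1}\mathbf k_r'\).
The traces of the Gauss and Riccati equations are
\begin{equation}\label{eq:GR}
 R_{\mathbf k_r}=R_{\gm}-2\Ric(\nu,\nu)+(\tr A)^2-|A|^2,
 \qquad
 \nu(\tr A)=-\Ric(\nu,\nu)-|A|^2 .
\end{equation}
Eliminating \(\Ric(\nu,\nu)\) gives
\begin{equation}\label{eq:scalar}
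 R_{\gm}=R_{\mathbf k_r}-2\nu(\tr A)-(\tr A)^2-|A|^2 .
\end{equation}

For the round metric \eqref{eq:round}, split the shape operator into its trace and trace-free parts,
\[
 \tfrac12\mathbf h_r^{-1}\mathbf h_r'=\tfrac Hn\Id+S^\circ,
 \qquad\text{and put}\qquad D=|S^\circ|^2,\quad \rho=R_{\mathbf h_r}.
\]
Then \eqref{eq:GR} becomes
\begin{equation}\label{eq:background}
 \rho=n(n-1)+\tfrac{n-1}nH^2-D,\qquad H'=-n-\tfrac1nH^2-D .
\end{equation}
The functions \(H\), \(D\) and \(\rho\) depend only on \(r\), and \(D>0\) because \(g\ge2\).
Let \(w=w(r)\) be a positive solution of \(w'=Hw\), and abbreviate \(E=2H'+\frac{n+1}nH^2\).

Given smooth functions \(a\colon[\alpha,\beta]\to(0,\infty)\) and \(s\colon[\alpha,\beta]\to J\), define a metric on \([\alpha,\beta]\times M\) by
\begin{equation}\label{eq:ansatz}
 \gm_{a,s}=\frac{dr^2}{a}+\Bigl(\frac{w}{w(s)}\Bigr)^{2/n}\mathbf h_{s},\qquad s=s(r).
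\end{equation}
The choice \((a,s)=(1,r)\) gives \(\gb\).

\begin{lemma}\label{lem}
The metric \(\gm_{a,s}\) has scalar curvature
\begin{equation}\label{eq:R}
 R=\Bigl(\frac{w(s)}{w}\Bigr)^{2/n}\rho(s)-Ha'-aE-aD(s)\,s'^2 .
\end{equation}
Its first variation at \((a,s)=(1,r)\) in the direction \((\dot a,\dot s)\) is
\begin{equation}\label{eq:linear}
 \dot R=n\dot a-\frac1w\bigl[w\,(2D\dot s+H\dot a)\bigr]' .
\end{equation}
\end{lemma}

\begin{proof}
The leaf metric \(\mathbf k_r\) in \eqref{eq:ansatz} is a constant multiple of \(\mathbf h_s\), so its scalar curvature is the first term on the right of \eqref{eq:R}.
Since \(w'=Hw\),
\[
 \tfrac12\mathbf k_r^{-1}\mathbf k_r'
 =\frac{H-s'H(s)}n\,\Id+s'\Bigl(\frac{H(s)}n\,\Id+S^\circ(s)\Bigr)
 =\frac Hn\,\Id+s'S^\circ(s).
\]
Hence \(\tr A=\sqrt a\,H\), \(|A|^2=a\bigl(\frac1nH^2+D(s)s'^2\bigr)\) and \(2\nu(\tr A)=Ha'+2aH'\).
Inserting these in \eqref{eq:scalar} proves \eqref{eq:R}.

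Differentiating \eqref{eq:R} at \((1,r)\) gives
\[
 \dot R=\bigl(\tfrac2nH\rho+\rho'-D'\bigr)\dot s-2D\dot s'-H\dot a'-(E+D)\dot a .
\]
By \eqref{eq:background},
\begin{equation}\label{eq:three}
 \rho'=\tfrac{2(n-1)}nHH'-D',\qquad \rho+(n-1)H'=-nD,\qquad E+D=H'+H^2-n .
\end{equation}
The first two identities show that the coefficient of \(\dot s\) is \(-2HD-2D'\).
With the third, we obtain \(\dot R=n\dot a-(\partial_r+H)(2D\dot s+H\dot a)\), which is \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any \(\eta\in C_c^\infty((\alpha,\beta))\) with \(\eta\ge0\) and \(\eta\not\equiv0\), and set \(a=1+\lambda\eta\), where \(\lambda\) is a small real parameter.
By \eqref{eq:R}, the metric \(\gm_{a,s}\) has scalar curvature \(n(n+1)+\varepsilon\chi\) whenever \(s\) solves
\begin{equation}\label{eq:ode}
 s'=\left(\frac{(w(s)/w)^{2/n}\rho(s)-Ha'-aE-n(n+1)-\varepsilon\chi}{aD(s)}\right)^{1/2}.
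\end{equation}
For \(\lambda=\varepsilon=0\) and \(s=r\), the quotient equals \(1\), since \(R_{\gb}=n(n+1)\).
Thus \(s=r\) is a solution for these parameters, and the right side of \eqref{eq:ode} is smooth in \((r,s,\lambda,\varepsilon)\) near the compact set \(\{(r,r,0,0):\alpha\le r\le\beta\}\).
By smooth dependence on parameters, for small \((\lambda,\varepsilon)\) the solution \(s=s(r;\lambda,\varepsilon)\) with \(s(\alpha)=\alpha\) exists on \([\alpha,\beta]\), takes values in \(J\), and is smooth in all three variables.

We now choose \(\lambda\) so that \(s(\beta)=\beta\).
Let \(\dot s=\partial_\lambda s(\,\cdot\,;0,0)\), so that \(\dot s(\alpha)=0\).
The scalar curvature does not depend on \(\lambda\), so \eqref{eq:linear} holds with \(\dot R=0\) and \(\dot a=\eta\).
Multiplying it by \(w\) and integrating over \([\alpha,\beta]\) gives
\begin{equation}\label{eq:endpoint}
 2w(\beta)D(\beta)\,\dot s(\beta)=n\int_\alpha^\beta w\eta\,dr\ne0 .
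\end{equation}
The implicit function theorem in one variable now provides a smooth function \(\lambda(\varepsilon)\), for small \(|\varepsilon|\), with \(\lambda(0)=0\) and \(s(\beta;\lambda(\varepsilon),\varepsilon)=\beta\).
Let \(\gm_\varepsilon\) be the corresponding metric \(\gm_{a,s}\).

Choose \(\delta>0\) such that \(\eta\) and \(\chi\) vanish on \([\alpha,\alpha+\delta]\) and \([\beta-\delta,\beta]\).
On these intervals \(a=1\), and \eqref{eq:ode} is the equation for \(\lambda=\varepsilon=0\).
Our solution agrees with the solution \(s=r\) of that equation at \(\alpha\) and at \(\beta\), so by uniqueness \(s=r\) on both intervals.
Hence \(\gm_\varepsilon=\gb\) there, and extending by \(\gb\) gives a smooth family of metrics on the compact tube, with \(\gm_0=\gb\).
This proves (i)--(iii).

In case (iv), \(R_{\gm_\varepsilon}\ge n(n+1)\) everywhere, with strict inequality somewhere, so \(\gm_\varepsilon\) is not isometric to \(\gb\).
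By (i) and (ii), it satisfies all the hypotheses of Conjecture~\ref{conj} when \(c_0<c<1\) and \(\varepsilon\) is small.
\end{proof}

\section{Explicit counterexamples and Einstein backgrounds}\label{sec:further}

Neither result of this section is needed for Theorem~\ref{thm:main}.

If one only wants to raise the scalar curvature, no differential equation has to be solved.
The reason is that \(\dot a=\chi/n\) and \(\dot s=-H\chi/(2nD)\) make the bracket in \eqref{eq:linear} vanish, and so solve \(\dot R=\chi\) pointwise.
This is a simple instance of the algebraic inversion of underdetermined operators described by Gromov \cite[Section~2.3.8]{Gromov}.

\begin{proposition}\label{prop:explicit}
In the setting of Theorem~\ref{thm:main}, suppose that \(\chi=\zeta^2\) with \(\zeta\in C_c^\infty((\alpha,\beta))\).
Put
\[
 a=1+\frac{\varepsilon\chi}{n},\qquad s=r-\frac{\varepsilon H\chi}{2nD}.
\]
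For all small \(\varepsilon>0\), the metric \(\gm_{a,s}\) is round wherever \(\chi=0\) and has scalar curvature at least \(n(n+1)+\frac12\varepsilon\chi\).
For \(\zeta\not\equiv0\) and \(c_0<c<1\), these metrics therefore disprove Conjecture~\ref{conj}.
\end{proposition}

\begin{proof}
Where \(\chi=0\) we have \((a,s)=(1,r)\).
The right side of \eqref{eq:R} is a smooth function of \((r,a,a',s,s')\), and the last four variables differ from \((1,0,r,1)\) by at most \(C\varepsilon(\chi+|\chi'|)\).
Here and below, \(C\) denotes constants independent of \(r\) and \(\varepsilon\).
Taylor's formula and \eqref{eq:linear} give
\[
 |R-n(n+1)-\varepsilon\chi|\le C\varepsilon^2(\chi^2+\chi'^2)=C\varepsilon^2(\zeta^2+4\zeta'^2)\,\chi .
\]
The right side is at most \(\frac12\varepsilon\chi\) for small \(\varepsilon\).
The last assertion follows as in the proof of Theorem~\ref{thm:main}.
\end{proof}

The sphere entered Section~\ref{sec:proof} only through \eqref{eq:background} and the inequality \(D>0\).
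This gives the following extension.

\begin{proposition}\label{prop:einstein}
Let \(J\) be an open interval, let \(\dim M=n\ge2\), and let \(\gb=dr^2+\mathbf h_r\) be a metric on \(J\times M\) with \(\Ric_{\gb}=\kappa\gb\), where \(\kappa\ne0\).
Assume that every leaf has constant mean curvature and that no leaf is totally umbilic.
For \([\alpha,\beta]\subset J\) and \(\chi\in C_c^\infty((\alpha,\beta))\), there is a smooth family of metrics \(\gm_\varepsilon\), defined for small \(|\varepsilon|\), such that \(\gm_0=\gb\), \(\gm_\varepsilon=\gb\) off \(\{\alpha<r<\beta\}\), and
\[
 R_{\gm_\varepsilon}=(n+1)\kappa+\varepsilon\chi(r).
\]
\end{proposition}

\begin{proof}
Equations \eqref{eq:GR} now give
\[
 \rho=(n-1)\kappa+\tfrac{n-1}nH^2-D,\qquad H'=-\kappa-\tfrac1nH^2-D .
\]
Since \(H\) depends only on \(r\), so do \(D\) and \(\rho\), and the hypothesis on the leaves yields \(D>0\).
Formula \eqref{eq:R} and the first two identities in \eqref{eq:three} are unchanged.
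The third becomes \(E+D=H'+H^2-\kappa\), so the term \(n\dot a\) in \eqref{eq:linear} becomes \(\kappa\dot a\).
Replace \(n(n+1)\) by \((n+1)\kappa\) in \eqref{eq:ode}.
The right side of \eqref{eq:endpoint} is then \(\kappa\int_\alpha^\beta w\eta\,dr\ne0\), and the construction of \(\gm_\varepsilon\) goes through as before.
\end{proof}

\medskip
\noindent\textbf{AI Assistance Disclosure.}
This note, including its proofs, was written by an AI system.

\end{document}
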